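\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Degrees of holomorphic forms]{The degrees of holomorphic differential forms on orthogonal modular varieties}
\author{Claude}
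\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all degrees $k<n$ of holomorphic forms on the modular variety of the even lattice of signature $(2,n)$ and discriminant $-2$. For $n\geq 25$, apart from $24$ explicit pairs $(n,k)$, the positive degrees are the $k>n/2$ with $k\equiv 1$ mod $4$ and the $k\geq 3(n+1)/4$. We also show that, up to a bounded number, the same degrees occur for the group $\SO^+(L)$ of every lattice $L$ of signature $(2,n)$. The proofs rest on Arthur's endoscopic classification.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic forms of non-top degree on Siegel modular varieties are known to occur only in very special degrees \cite{We}. For orthogonal modular varieties, whose Kodaira dimension has been studied extensively (\cite{GHS}, \cite{Ma1}), the first such forms were found only recently, by Horinaga and Ma \cite{HM}. Their work raises two questions: which degrees occur on the varieties they consider, and what happens for other lattices. We answer the first question completely, and we extend the existence result to all lattices.

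For a lattice $L$ of signature $(2,n)$, let $\D$ be its Hermitian symmetric domain, and let $\mathrm{O}^+(L)$ and $\SO^+(L)$ be the stabilizers of $\D$ in $\mathrm{O}(L)$ and $\SO(L)$. When $n$ is odd, the two groups give the same quotient. We write $h^{k,0}$ for the dimension of the space of holomorphic $k$-forms on a smooth projective model. The varieties in \cite{HM} are $\F_n=\mathrm{O}^+(L)\backslash\D$ for
\begin{equation}\label{eqn: lattice}
L=\begin{cases}
2U\oplus mE_8\oplus A_1 & n\equiv 3 \bmod 8,\\
2U\oplus mE_8\oplus E_7 & n\equiv 1 \bmod 8.
\end{cases}
\end{equation}
They are unirational for $n\leq 19$, and $h^{k,0}$ vanishes for $0<k<n/2$ (\cite{Ma2}). For $n\geq 65$, Theorem 1.1 of \cite{HM} gives $h^{k,0}(\F_n)\neq0$ for $k\equiv 1$ mod $4$ with $k>n/2$, for $k\equiv 3$ mod $4$ with $k\geq(3n+25)/4$, and for even $k$ above a bound which varies between about $4n/5$ and $8n/9$ with the residues of $k$ and $n$. It gives partial lists for $25\le n<65$.

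Our main theorem gives the exact answer.

\begin{theorem}\label{thm: main}
Let $n\equiv1,3$ mod $8$ with $n\geq25$, and let $0<k<n$. Then $h^{k,0}(\F_n)\neq0$ if and only if
\[
\bigl(\,k>n/2 \ \text{ and }\ k\equiv1 \bmod 4\,\bigr)\qquad\text{or}\qquad k\geq 3(n+1)/4,
\]
and $(n,k)$ is not one of the $24$ pairs in Table \ref{table: exc}.
\end{theorem}

\begin{table}[h]
\caption{Exceptional pairs}\label{table: exc}
\begin{tabular}{c|c|c|c|c|c|c|c}
$n$ & $25$ & $27$ & $33$ & $41$ & $43$ & $49$ & $27,35,43,\dots,123$ and $139$\\ \hline
$k$ & $13,20,21,23,24$ & $21$ & $26$ & $34$ & $36$ & $38$ & $(3n+7)/4$
\end{tabular}
\end{table}

For example, the degrees are $17,22$ for $\F_{25}$ and $17,23,24,25,26$ for $\F_{27}$. The last column of Table \ref{table: exc} reflects the absence of Siegel cusp forms of genus $2$ and small odd weight. It skips $n=131$ because of Igusa's form of weight $35$. For $k<2(n+1)/3$ we also compute $h^{k,0}(\F_n)$ (Proposition \ref{prop: dim}).

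The second theorem has no condition on the lattice or on the residue of $n$.

\begin{theorem}\label{thm: general}
Let $L$ be any lattice of signature $(2,n)$, and let $\Gamma$ be a subgroup of finite index of $\SO^+(L)$, or of $\mathrm{O}^+(L)$ if $n$ is odd.

(i) If $n\geq23$, then $h^{k,0}(\Gamma\backslash\D)\neq0$ for some $0<k<n$.

(ii) If $n\geq51$, then $h^{k,0}(\Gamma\backslash\D)\neq0$ for every $k<n$ with
\[
\bigl(\,k>n/2+1 \ \text{ and }\ k\equiv1\bmod 4\,\bigr)\qquad\text{or}\qquad k\geq 3n/4+6.
\]
\end{theorem}

\begin{corollary}
No such variety $\Gamma\backslash\D$ of dimension $\geq23$ has a rationally connected smooth projective model.
\end{corollary}

By Theorem \ref{thm: main}, neither the congruence nor the slopes $1/2$ and $3/4$ in (ii) can be improved. We do not claim that the additive constants are optimal, and for even $n$ we do not decide whether our forms are invariant under $\mathrm{O}^+(L)$.

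As in \cite{HM}, the forms come from the Arthur multiplicity formula. We turn it into a parity rule for partitions of an interval, in the manner of Chenevier--Renard \cite{CR} and Chenevier--Lannes \cite{CL}. The new even degrees come mostly from tensor products of two elliptic cusp forms. The vanishing below $3(n+1)/4$ follows from a counting argument, combined with Ma's square-integrability theorem \cite{Ma3}. A few exceptional pairs need the classification of cusp forms of small weight (\cite{CL}, \cite{CT}) and the explicit formula. For general lattices, we use parameters whose $p$-adic contributions are fully induced representations. The observation that these have fixed vectors under every compact subgroup, and the twisting argument that selects a connected component, were used for scalar-valued cusp forms on other groups by Horinaga and Maeda \cite[\S2]{HMae}; see also \cite{HMY}.

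Like \cite{HM}, this paper depends on \cite{Ar}, and hence on the twisted weighted fundamental lemma (see \cite{AGI}). A proof of that lemma is given in the recent preprint \cite{HD}.

In \S\ref{sec: param} we define admissible parameters, and in \S\ref{sec: AMF} we relate them to holomorphic forms. The existence statements are proved in \S\ref{sec: construct} and the vanishing statements in \S\ref{sec: classify}. Appendix \ref{sec: explicit} excludes seven types of cusp forms.

Throughout, we put
\[
N=\lceil n/2\rceil,\qquad d=n+1-k,\qquad R=N-2d.
\]
For odd $n$, the inequality $k\geq3(n+1)/4$ means $R\geq0$. Intervals $[a,b]$ consist of integers.

\section{A-parameters of level one}\label{sec: param}

\subsection{The input}

We consider self-dual cuspidal representations of general linear groups over $\Q$ which are unramified at all primes. Their \emph{weights} are the eigenvalues of the infinitesimal character. Given decreasing positive integers $c_i$ or $u_i$, called \emph{labels}, we write
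\[
\sigma(c_1,\dots,c_r),\qquad \omega(u_1,\dots,u_r),\qquad \omega(u_1,\dots,u_r,0)
\]
for any such representation with weights $\{\pm(c_i-\frac12)\}$, $\{\pm u_i\}$, $\{\pm u_i,0\}$ respectively, each of multiplicity one. The $\sigma$ are symplectic and the $\omega$ are orthogonal. The trivial character is $\one=\omega(0)$. Let $E$ be the set of odd integers $\geq11$ other than $13$. The following facts are known.

\begin{proposition}\label{prop: input}
(a) The $\sigma(c)$ correspond to the eigenforms in $S_{2c}(\SL_2(\Z))$. They exist if and only if $2c-1\in E$.

(b) A representation $\sigma(c,c')$ exists if $c\geq13$ and $4\leq c'\leq c-4$, if $c=c'+3\geq16$, and if $(c,c')=(15,3),(18,3)$. There is none for $(13,2)$, $(14,3)$, $(14,12)$. For even $c$, $\sigma(c,1)$ exists if and only if $c=34$ or $c\geq38$.

(c) If $\omega(u_1,\dots,u_r)$ exists, then $r$ is even. Moreover, $\omega(u,0)$ exists if and only if $u\in E$; $\omega(u,u')$ exists if and only if $u\pm u'\in E$; and $\omega(u,u',0)$ exists if and only if $u+u'$ is odd and $\sigma(\frac{u+u'+1}2,\frac{u-u'+1}2)$ exists.

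(d) Apart from $\one$ and the $\sigma(c)$, the types that exist with all labels $\leq12$ are exactly
\begin{gather*}
\sigma(10,4),\ \sigma(11,3),\ \sigma(11,5),\ \sigma(11,7),\ \sigma(12,4),\ \sigma(12,5),\ \sigma(12,7),\\
\sigma(12,7,3),\ \sigma(12,8,2),\ \sigma(12,8,4),\ \sigma(12,9,3),\ \sigma(12,9,5),\\
\sigma(12,10,2),\ \sigma(12,10,6),\ \sigma(12,11,9,6,2),\\
\omega(11,0),\ \omega(12,8,4,0),\ \omega(12,9,5,2),\ \omega(12,10,7,1).
\end{gather*}
\end{proposition}

\begin{proof}
For (a) and (c) see \cite[Chapters 3 and 4]{CR}; the three types in (c) come from the symmetric square, the tensor product and the exterior square. By the same reference, the $\sigma(c,c')$ correspond to the Siegel eigenforms of genus $2$ and weight $\Sym^{2c'-2}\otimes\det^{c-c'+2}$ which are cuspidal and not Saito--Kurokawa lifts. So (b) follows from the dimension formulas of Igusa, Tsushima, Petersen and Ta\"ibi; see the table in \cite[\S7.4]{HM}. Part (d) is \cite[Theorem F]{CL} together with \cite[Theorems 3 and 5]{CT}.
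\end{proof}

Below we cite these facts simply as (a)--(d).

\subsection{Segments and charges}

By a \emph{parameter} we mean a formal sum $\psi=\bigoplus_i\pi_i[d_i]\neq\one[n+1]$ of representations as above, such that the numbers
\[
w+\tfrac{d_i-1}2-j\qquad(w\text{ a weight of }\pi_i,\ \ 0\leq j<d_i)
\]
are $-n/2,-n/2+1,\dots,n/2$, each occurring once. Rounding up identifies the positive ones with the \emph{positions} $1,\dots,N$.

Each label of a summand $\pi[\ell]$ accounts for an interval of $\ell$ positions, which we call a \emph{segment}. A symplectic segment with label $c$ begins at $c-\lfloor\ell/2\rfloor$. An orthogonal segment with label $u$ ends at $u+\lfloor\ell/2\rfloor$. For odd $n$, symplectic segments have odd length and orthogonal ones have even length. For even $n$ it is the other way round.

At most one $\pi_i$ has odd dimension. We denote its summand by $\pi_0[d_0]$, and put $d_0=0$ if there is none. Its weight $0$ accounts for the \emph{base} $[1,\lfloor d_0/2\rfloor]$, which is not counted as a segment. The base and the segments partition $[1,N]$. The segment containing $N$ is the \emph{top segment}. Its length is the \emph{depth} of $\psi$, and the representation it belongs to is denoted by $\pi_{\rm top}$.

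\begin{definition}
Put $t(I)=1$ if $I$ is the top segment, and $t(I)=0$ otherwise. The \emph{charge} $q(I)\in\Z/2$ of a symplectic segment $I$ with label $c$ is
\[
q(I)=t(I)+c\,[\,|I|>d_0\,]+\#\{\text{orthogonal segments above $I$ and longer than $I$}\},
\]
where the bracket is $1$ if the inequality holds and $0$ if not. The charge of an orthogonal segment $I$ with label $u$ is
\[
q(I)=t(I)+u+\#\{\text{symplectic segments below $I$ and longer than $I$}\}.
\]
The charge of a summand is the sum of the charges of its segments. We call $\psi$ \emph{admissible} if every summand other than $\pi_0[d_0]$ has charge $0$.
\end{definition}

\section{Arthur multiplicity formula}\label{sec: AMF}

This section proves the following two criteria. Let $n/2<k<n$.

\begin{proposition}\label{prop: count}
For $n\equiv1,3$ mod $8$, the number of admissible parameters of depth $d$ is $h^{k,0}(\F_n)$.
\end{proposition}

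\begin{proposition}\label{prop: general}
If there is an admissible parameter of depth $d$ with $d_0\geq2$, then $h^{k,0}(\SO^+(L)\backslash\D)\neq0$ for every lattice $L$ of signature $(2,n)$.
\end{proposition}

Put $V=L\otimes\Q$, $G=\SO(V)$, $K_p=\SO(L\otimes\Z_p)$ and $K=\prod_pK_p$. For odd $n$, a parameter $\psi$ is a discrete $A$-parameter of $G$. For even $n$ we assume $d_0\geq3$ and identify $\psi$ with the $A$-parameter $\psi\oplus\chi[1]$. Here $\chi$ is the quadratic character attached to $(-1)^{N+1}\det V$, so that $\chi_\infty(-1)=(-1)^{N+1}$.

For $i\neq0$, let $e_i\in\widehat G$ act by $-1$ on $\pi_i[d_i]$ and by $1$ on the other summands. The group $\mathcal S$ generated by these elements surjects onto the centralizer of $\psi$ modulo the center of $\widehat G$. This map is bijective if $d_0>0$.

\subsection{Adams--Johnson packets}

Let $L_k$ be the irreducible lowest weight module of $G(\R)^+$ of weight $(\wedge^{n-k},-k)$. We use the same symbol for the representation it induces on $G(\R)$. By \cite[\S2]{HM}, its multiplicity in $L^2(\SO^+(L)\backslash G(\R)^+)$ is the dimension of the space of square-integrable holomorphic $k$-forms, and these extend to a smooth projective model.

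Since $\psi_\infty$ has the infinitesimal character of the trivial representation, its packet is an Adams--Johnson packet (\cite{AJ}, \cite{AMR}, \cite[\S3.2]{Ta2}).

\begin{lemma}\label{lem: AJ}
This packet contains $L_k$ if and only if $\psi$ has depth $d$. In that case $L_k$ occurs once, and its character $\eta$ satisfies
\[
\eta(e_i)=\prod_I(-1)^{t(I)+\sum_{x\in I}x},
\]
where $I$ runs over the segments of $\pi_i[d_i]$.
\end{lemma}

\begin{proof}
We use the description of the packet in \cite[Appendix A]{CR} and \cite[\S6]{HM}. Index the coordinates $\epsilon_x$ of a compact maximal torus by the positions, adding a position $0$ to the base if $n$ is even. Take a vector which is zero on the base, positive and constant on each segment, and increasing from each segment to the next. It defines a parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\mathfrak u$. The members of the packet are the modules $A_{\mathfrak q}$ obtained by declaring one position $x_0$ to be the $\SO(2)$-coordinate; only the segment or base containing $x_0$ matters.

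The roots of $\mathfrak p_+$ are $\epsilon_{x_0}\pm\epsilon_x$, together with $\epsilon_{x_0}$ if $n$ is odd. By \cite{VZ}, we have $A_{\mathfrak q}\simeq L_k$ exactly when $\mathfrak u\cap\mathfrak p_-=0$ and $\dim\mathfrak u\cap\mathfrak p_+=k$. The first condition says that $x_0$ lies in the top segment $T$. Then $\dim\mathfrak u\cap\mathfrak p_+=n+1-|T|$. This proves the first assertion.

The character is given by the product of the torus element which is $-1$ at $x_0$ only and the element $\rho^\vee(-1)$, and $\rho^\vee$ has coordinate $x$ at the position $x$. For even $n$, another Whittaker datum may change the signs at all positions. This does not affect $\eta(e_i)$, because then $\pi_i[d_i]$ occupies an even number of positions.
\end{proof}

\begin{lemma}\label{lem: sign}
Let $\vep_\psi$ be Arthur's character. Then $\eta(e_i)=\vep_\psi(e_i)$ if and only if $\pi_i[d_i]$ has charge $0$.
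\end{lemma}

\begin{proof}
We have $\vep_\psi(e_i)=\prod_{j\neq i}\vep(\pi_i\times\pi_j)^{\min(d_i,d_j)}$, and only pairs of opposite type contribute (\cite[\S8.3]{CL}). In level one the root numbers are archimedean. The two-dimensional representations $\rho_w$ of the real Weil group with weights $\pm w/2$ satisfy $\vep(\rho_w)=\sqrt{-1}^{\,w+1}$ and $\rho_w\otimes\rho_{w'}=\rho_{w+w'}\oplus\rho_{|w-w'|}$. Therefore
\[
\vep(\sigma\times\omega)=(-1)^{\#\{(c,u)\,:\,u\geq c\}+\dim\omega\cdot\sum c},\qquad
\vep(\sigma\otimes\chi)=(-1)^{\sum(c+N+1)},
\]
where $c$ and $u$ run over the labels. In the second formula, the primes contribute $\chi_\infty(-1)$ for each label. The condition $u\geq c$ says that the orthogonal segment lies above the symplectic one. We now compute the contribution of a segment $I$ of length $\ell$ to the exponent of $-1$ in $\eta(e_i)\vep_\psi(e_i)$.

Let $n$ be odd. Then $\min(d_i,d_j)$ is odd exactly when the symplectic summand has the smaller length. A symplectic $I$ has $\sum x\equiv c$, and the base contributes another $c$ if $\ell<d_0$. The total is $q(I)$. An orthogonal $I$ contributes
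\begin{equation}\label{eqn: links}
t(I)+\ell/2+\#\{\text{symplectic segments below $I$ and shorter than $I$}\}.
\end{equation}
The number of all symplectic segments below $I$ has the parity of $u-\ell/2-d_0/2$, the number of positions between the base and $I$. So \eqref{eqn: links} equals $q(I)+d_0/2$. The terms $d_0/2$ cancel, since the number of segments is even by (c).

Let $n$ be even. Now $\min(d_i,d_j)$ is odd exactly when the orthogonal summand has the smaller length. An orthogonal $I$ has $\sum x\equiv u$ and contributes $q(I)$. A symplectic $I$ contributes
\[
t(I)+c\,[\ell>d_0]+(\ell/2+c+N+1)+\#\{\text{shorter orthogonal segments above }I\}.
\]
The term in parentheses has the parity of the number of positions above $I$, hence of the number of all orthogonal segments above $I$. So the total is again $q(I)$.
\end{proof}

\subsection{The special lattices}

\begin{proof}[Proof of Proposition \ref{prop: count}]
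By \cite[Theorem 1.1]{Ma3}, every holomorphic $k$-form on $\F_n$ is square-integrable. Hence, by \cite[\S\S2--4]{HM}, $h^{k,0}(\F_n)$ is the number of everywhere unramified discrete automorphic representations of $G$ with real component $L_k$, counted with multiplicity.

The group $G$ is split at all primes, so the multiplicity formula \cite[Theorem 4.0.1]{Ta2} applies. It says that the discrete spectrum with our infinitesimal character is the sum, over the $A$-parameters, of those members of the global packet whose character is $\vep_\psi$, each taken once. A $p$-adic packet has an unramified member if and only if its parameter is unramified, and this member is unique and has trivial character (\cite[Lemma 4.1.1]{Ta1}). By Lemma \ref{lem: AJ}, we are therefore counting the parameters of depth $d$ with $\eta=\vep_\psi$. Both characters are trivial on the center of $\widehat G$; for $\eta$ this holds because $1+N(N+1)/2$ is even. Now apply Lemma \ref{lem: sign}.
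\end{proof}

\subsection{General lattices}

For a general $L$, the group $G$ need not be quasi-split at all primes, so the theorem of \cite{Ta2} does not apply as stated. For our parameters the missing local identities can be checked directly.

\begin{proof}[Proof of Proposition \ref{prop: general}]
We view $G$ as a pure inner twist of its quasi-split form and normalize the transfer factors by a global Whittaker datum. For even $n$, the test functions are taken invariant under the outer automorphism at each place. This does no harm, since $L_k$ and each $K_p$ are stable under conjugation by a reflection.

\emph{Step 1: the trace formula.} Let $L^2_\psi$ be the part of the discrete spectrum of $G$ with the infinitesimal character and almost all Satake parameters of $\psi$. The infinitesimal character is regular, so proper Levi subgroups do not contribute to the discrete part of the trace formula. Its stabilization, which is valid for all inner forms, together with the stable multiplicity formula and the sign lemma for the endoscopic groups (\cite[\S3.3, Theorem 4.1.2, Lemma 4.4.1]{Ar}), gives
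\begin{equation}\label{eqn: trace}
\tr(f\mid L^2_\psi)=\frac1{|\mathcal S|}\sum_{s\in\mathcal S}\vep_\psi(s_\psi s)\prod_vf_v'(\psi_v,s).
\end{equation}
Here $s_\psi$ is the image of $-1\in\SL_2(\mathbb C)$. The factor $f'_v(\psi_v,s)$ is the stable character of $\psi_v$ on the endoscopic group $H$ defined by $s$, evaluated on a transfer of $f_v$. This is the first part of the proof of \cite[Theorem 4.0.1]{Ta2}. Quasi-splitness at $p$ is needed there only to expand $f'_p(\psi_p,s)$.

\emph{Step 2: the primes.} Each $\pi_i$ has trivial central character, so its Satake parameter lies in a maximal torus of a symplectic or special orthogonal group. Hence
\[
\psi_p=\bigoplus_j(\mu_j\oplus\mu_j^{-1})\boxtimes\Sym^{\ell_j-1}\ \oplus\ \one\boxtimes\Sym^{d_0-1}\quad(\oplus\ \chi_p\text{ if $n$ is even})
\]
with unramified characters $\mu_j$, where each term of the first sum lies in a single global summand. The anisotropic kernel of $V_p$ has dimension $\leq3$ for odd $n$ and $\leq4$ for even $n$. As $d_0\geq2$, the space $V_p$ is a sum of hyperbolic planes and a space $V_0$ of dimension $d_0+1$. So $G$ has a parabolic subgroup $P$ over $\Q_p$ with Levi factor $M=\prod_j\GL_{\ell_j}\times\SO(V_0)$. Let $\mu=\prod_j\mu_j\circ\det$, a character of $M(\Q_p)$, and let $I_p=\mathrm{Ind}_P^G\,\mu$. We claim that
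\begin{equation}\label{eqn: local}
f_p'(\psi_p,s)=\tr I_p(f_p)\qquad\text{for all }s\in\mathcal S.
\end{equation}

The element $s$ is a scalar in each factor $\GL_{\ell_j}$ of $\widehat M$ and is trivial in the last factor. Thus it lies in the identity component of the Galois invariants of the center of $\widehat M$. In particular, the quasi-split form $M^*$ of $M$ is a Levi subgroup of $H$, and $\psi_p$ factors through it as the $A$-parameter of the character $\mu$. So the stable character of $\psi_p$ on $H$ is induced from the character $\mu$ of $M^*(\Q_p)$ (\cite[\S2.2]{Ar}). Transfer commutes with taking constant terms. The transfer factor between $M$ and $M^*$ is the Kottwitz pairing of $s$ with the class of the pure inner twist. This is $1$, because $s$ lies in the identity component. Hence the constant terms of $f_p$ and of its transfer have equal stable orbital integrals. By the Weyl integration formula they have the same integral against $\mu$, which is \eqref{eqn: local}.

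Moreover $I_p^{K_p}\neq0$. Indeed, $\mu\delta_P^{1/2}$ is trivial on the compact group $P(\Q_p)\cap K_p$, so there is a $K_p$-invariant function in $I_p$ with support $P(\Q_p)K_p$.

\emph{Step 3: the real place.} By \cite{AJ} and \cite{AMR} (see \cite[\S3.2]{Ta2}), we have $f'_\infty(\psi_\infty,s)=\sum_\pi\pm\eta_\pi(s)\tr\pi(f_\infty)$. Here $\pi$ runs over the packet, $\eta_\pi$ is its character, and the signs do not depend on $s$. Take $f_p$ to be the idempotent of $K_p$. By \eqref{eqn: local} and Lemmas \ref{lem: AJ} and \ref{lem: sign}, the coefficient of $\tr L_k(f_\infty)$ in \eqref{eqn: trace} is $\pm\prod_p\dim I_p^{K_p}\neq0$. By linear independence of characters, $L_k$ occurs in $(L^2_\psi)^K$. Let $\varphi\neq0$ be a lowest weight vector in it.

\emph{Step 4: the connected component.} By strong approximation for the spin group, the characteristic function of $G(\Q)G(\R)^+K$ is the average of the characters $\xi\circ\mathrm{sn}$, where $\mathrm{sn}$ is the spinor norm and $\xi$ runs over a finite group of quadratic Hecke characters. For $\xi\neq1$, the form $(\xi\circ\mathrm{sn})\varphi$ belongs to $\psi\otimes\xi$. This parameter differs from $\psi$, since it has the ramified summand $(\pi_0\otimes\xi)[d_0]$. So these twists are orthogonal to $\varphi$, and $\varphi$ does not vanish identically on $G(\Q)G(\R)^+K$. Its restriction to $G(\R)^+$ generates $L_k$ in $L^2(\SO^+(L)\backslash G(\R)^+)$.
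\end{proof}

\section{Construction of A-parameters}\label{sec: construct}

\subsection{The parameters}

To fill the positions $[1,\lfloor m/2\rfloor]$ we use the following sum of dimension $m$:
\[
\Phi_m=\begin{cases}
\one[m] & 0\leq m\leq11,\\
\one[22-m]\oplus\sigma(6)[m-11] & 12\leq m\leq20,\\
\Phi_{m-2}\oplus\sigma(m/2)[1] & m\geq22\text{ even},\\
\Phi_{m-4}\oplus\sigma((m-1)/2)[2] & m\geq21\text{ odd}.
\end{cases}
\]
Summands $\pi[0]$ are omitted. Let $\one[\delta(m)]$ be the odd-dimensional part of $\Phi_m$. Then $\delta(m)=\min(m,22-m)$ for $m\leq20$. For $m>20$, it is $2$ if $m$ is even, and $3$ or $5$ if $m$ is odd. In particular $\delta(m)\geq2$ for $m\geq2$. For even $m$ and odd $d\geq3$,
\begin{equation}\label{eqn: delta}
d>\delta(m)\quad\text{unless}\quad d<m<22-d.
\end{equation}

\begin{proposition}\label{prop: families}
Let $n/2<k<n$. Under the stated conditions, the following parameters exist, have depth $d$ and are admissible.

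(A) For $k\equiv1$ mod $4$, $k\geq17$, $m=2k-n-1$ and $d>\delta(m)$:
\[
\sigma(\tfrac{k+1}2)[d]\oplus\Phi_m.
\]

In (B)--(E), $n$ is odd and $N\geq17$.

(B) For $d$ odd, $R\geq0$ and $d>\delta(2R)$:
\[
\sigma(\tfrac{k+1}2,\tfrac{k+1}2-d)[d]\oplus\Phi_{2R}.
\]

(C) For $d$ even, let $a$ be the least positive integer with $N+a$ odd and $a+d\geq7$, and put $u=N-d-a$. If $R>3a$ and $u\in E$:
\[
\omega(N-\tfrac d2,a+\tfrac d2)[d]\oplus\omega(u,0)[2a]\oplus\bigoplus_{c=a+d+1}^{u-a}\sigma(c)[1].
\]

(D) For $d$ even, $R\in\{1,5\}$ and $N-d\in E$:
\[
\omega(N-\tfrac d2,\tfrac d2)[d]\oplus\sigma(\tfrac{N+1}2)[R].
\]

(E) For $d$ even, $R=2$, and $d=32$ or $d\geq36$:
\[
\omega(N-\tfrac d2,1+\tfrac d2)[d]\oplus\sigma(d+2,1)[1].
\]

In (F) and (G), $n$ is even, $N\geq26$ and $R\geq10$.

(F) For $d$ odd, put $\ell=4$ if $d\ne5$ and $\ell=6$ if $d=5$. With $u=N-\frac{d-1}2$ and $c=N-d+1-\frac\ell2$:
\[
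\omega(u,u-d-2\ell)[d]\oplus\sigma(c,c-\ell)[\ell]\oplus\Phi_{2(R-2\ell)+1}.
\]

(G) For $d$ even, write $R=3h+1+2\ell$ with $1\leq h\leq4$ and $\ell\geq0$ even. With $c=h+1+\frac\ell2$:
\[
\sigma(N+1-\tfrac d2,\,h+\ell+1+\tfrac d2)[d]\oplus\omega(N-d-h,0)[2h+1]\oplus\sigma(c+d+\ell,c)[\ell].
\]
\end{proposition}

\begin{proof}
In each case the base and the segments partition $[1,N]$, as one reads off from the labels. A segment of $\Phi_m$ has label $6$ or is shorter than $\delta(m)$. In (A), (B) and (F), the orthogonal segments above it are absent or form a pair of equal length. So it has charge $0$. We check existence and the remaining charges.

(A) Existence follows from (a). The top charge is $1+\frac{k+1}2\equiv0$.

(B) Put $c=\frac{k+1}2=N-\frac{d-1}2$. From $d\leq N/2$ we get $c\geq13$ and $c-d\geq4$. If $d=3$, then $c\geq16$. So (b) applies. The top summand has charge $1+c+(c-d)\equiv0$.

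(C) The labels of $\pi_{\rm top}$ have sum $N+a\in E$ and difference $u\in E$, and all $c$ are $\geq8$. The top summand has charge $1+N+a\equiv0$. Each $\sigma(c)[1]$ is shorter than $d_0=2a$ and lies below exactly two orthogonal segments.

(D) The labels of $\pi_{\rm top}$ have sum $N\in E$ and difference $N-d\in E$. We have $d\geq6>R$. The two charges are $1+N$ and $\frac{N+1}2+1$, and both are even because $N\equiv1$ mod $4$.

(E) Existence follows from (b) and (c). The two charges are $1+(N+1)$ and $(d+2+1)+(1+2)$, and both are even.

(F) We have $R-2\ell\geq2$ and $N-d=(N+R)/2\geq18$, so (b) applies. The labels of $\pi_{\rm top}$ have difference $d+2\ell\in E$ and sum $N+R+1-2\ell\in E$. The two segments of $\sigma(c,c-\ell)[\ell]$ fill the space between those of $\pi_{\rm top}$ and have equal charges. The counting terms in the charge of the top summand come in pairs, so this charge is $1+d+2\ell\equiv0$.

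(G) Above the base $[1,h]$, the segments have lengths $\ell,d,\ell,2h+1,d$ in this order. The number $N-d-h$ is odd and $\geq14$, so it lies in $E$. From $3h+2\ell\geq9$ we get $h+\ell\geq3$, and $c\geq4$ if $\ell>0$. In the latter case, $2(c+d+\ell)=N+1-h+\ell\geq25$. So both symplectic summands exist by (b). The two segments of length $\ell$ have equal charges. The labels of $\pi_{\rm top}$ differ by the odd number $d+\ell+2h+1$, so its charge is $1+[d>d_0]+[d<d_0]\equiv0$.
\end{proof}

Table \ref{table: small} lists twelve further parameters. They exist by Proposition \ref{prop: input}, and their charges are read off from the labels in the same way. Several of them, and special cases of (A) and (B), already appear in \cite[\S7.2]{HM}.

\begin{table}[h]
\caption{Admissible parameters for small $n$}\label{table: small}
\begin{tabular}{c|c}
$(n,k)$ & parameter\\ \hline
$(27,23),(35,31),(41,35)$ & $\sigma(\frac{k+1}2,5)[d]\oplus\one[9-d]\oplus\bigoplus_{c=(d+11)/2}^{N-d}\sigma(c)[1]$\\
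$(25,22),(33,30),(41,38)$ & $\omega(N-2,0)[4]\oplus\sigma(\frac{N-1}2)[N-6]$\\
$(27,24)$ & $\omega(12,8,4,0)[4]$\\
$(27,26)$ & $\omega(13,8,0)[2]\oplus\sigma(11,3)[3]\oplus\sigma(6)[3]$\\
$(33,32)$ & $\omega(16,7,0)[2]\oplus\sigma(15,9)[1]\oplus\sigma(12,4)[5]$\\
$(35,34)$ & $\omega(17,12,0)[2]\oplus\sigma(15,3)[3]\oplus\sigma(8)[7]$\\
$(41,36)$ & $\omega(18,3)[6]\oplus\sigma(15)[1]\oplus\sigma(13)[3]\oplus\sigma(11,7)[1]\oplus\sigma(9)[3]$\\
$(41,40)$ & $\omega(20,15,0)[2]\oplus\sigma(18)[3]\oplus\sigma(8)[13]$
\end{tabular}
\end{table}

\begin{lemma}\label{lem: large}
Let $n$ be odd, $N\geq25$ and $d\geq2$. Then (B) applies to all odd $d$ with $R\geq0$, and (C) applies to all even $d$ with $R\geq6$.
\end{lemma}

\begin{proof}
If $d$ is odd and $d<2R<22-d$, then $d\leq9$ and $N=2d+R\leq24$. So \eqref{eqn: delta} gives the first assertion.

Let $d$ be even. If $d\geq6$, then either $a=1$, or $a=2$ and $R\geq7$. If $d=4$, then $a\leq4$ and $R\geq17$. If $d=2$, then $a\leq6$ and $R\geq21$. Thus $R>3a$. For $d\leq8$ we have $u\geq N-10$, and for $d\geq10$ we have $u=d+R-a\geq d+5$. So the odd number $u$ is at least $15$.
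\end{proof}

\subsection{Proof of the existence statements}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm: main}]
We use Proposition \ref{prop: count}. Here $N\equiv1,2$ mod $4$ and $N\geq13$.

Let $k\equiv1$ mod $4$. Then $k\geq17$ except for $(25,13)$. In (A) we have $k=d+m$. By \eqref{eqn: delta}, (A) applies unless $2(n+1)/3<k<22$, that is, except for $(25,21)$ and $(27,21)$.

Let $k\equiv3$ mod $4$ and $R\geq0$. For $N\leq14$ the pairs are $(25,23)$, which is exceptional, and $(27,23)$. For $N\geq17$, Lemma \ref{lem: large} and \eqref{eqn: delta} show that (B) applies except for $(35,31)$ and $(41,35)$. The last three pairs are in Table \ref{table: small}.

Let $k$ be even and $R\geq0$, so that $R\equiv1,2$ mod $4$. If $R=1$, then (D) applies unless $d=6,8,12$. These values give the exceptional pairs $(25,20)$, $(33,26)$, $(49,38)$. If $R=2$, then $(n,k)=(4d+3,3d+4)$, and (E) applies outside the last column of Table \ref{table: exc}. If $R=5$, then (D) applies except for $(25,22)$, which is in Table \ref{table: small}, and the exceptional pair $(41,34)$. If $R\geq6$, then (C) applies for $N\geq25$ and for
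\[
(N,d)=(18,4),\ (18,6),\ (22,2),\ (22,4),\ (22,6).
\]
The remaining pairs are in Table \ref{table: small}, apart from the exceptional pairs $(25,24)$ and $(43,36)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Forms can be pulled back to finite covers, so we may take $\Gamma=\SO^+(L)$. We apply Proposition \ref{prop: general}; all parameters below have $d_0\geq2$.

(i) For $23\leq n\leq26$, the parameter $\omega(11,0)[n-21]\oplus\sigma(6)[32-n]$ is admissible and gives $k=22$. For $n\geq27$, choose $k\equiv1$ mod $4$ so that $m=2k-n-1$ lies in $[2,9]$. Then $k\geq17$ and $d=(n+1-m)/2>9$, so (A) applies.

(ii) We have $N\geq26$. If $k\geq3n/4+6$, then $R\geq10$. We use Lemma \ref{lem: large} for odd $n$, and (F) or (G) for even $n$. If $k\equiv1$ mod $4$ and $n/2+1<k<3n/4+6$, then $m=2k-n-1\geq2$, $d>5$ and $d=k-m>22-m$. Hence $d>\delta(m)$ and (A) applies.
\end{proof}

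\section{Classification of A-parameters}\label{sec: classify}

In this section we prove the ``only if'' part of Theorem \ref{thm: main}. Let $n\equiv1,3$ mod $8$, $n\geq25$ and $n/2<k<n$. By Proposition \ref{prop: count}, we may assume that we are given an admissible parameter $\psi$ of depth $d$. Note that $d\cdot\dim\pi_{\rm top}\leq2N$.

\subsection{The bound $3(n+1)/4$}

Suppose that $d$ is even and $\dim\pi_{\rm top}\leq5$. By (c), $\pi_{\rm top}$ is $\omega(u,0)$, $\omega(u,u')$ or $\omega(u,u',0)$; put $u'=0$ in the first case. The \emph{gap} is the set of positions between the top segment and the next segment of $\pi_{\rm top}$, or between the top segment and the base in the first case. Its length $g=u-u'-d$ is odd by (c).

\begin{lemma}\label{lem: gap}
In this situation, suppose that $d_0>0$ and that $\pi_0$ is $\pi_{\rm top}$ or $\one$. Then some symplectic segment is longer than $\min(d,d_0)$. In particular, $N>5d/2$ if $\dim\pi_{\rm top}=3$, and $N>7d/2$ if $\dim\pi_{\rm top}=5$.
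\end{lemma}

\begin{proof}
Suppose that all symplectic segments are shorter than $d$ and $d_0$. A \emph{link} is a pair consisting of a symplectic segment and a longer orthogonal segment above it. Consider the summands other than those of $\pi_{\rm top}$ and $\pi_0$. The charge of each is the number of links in which its segments take part. This follows from the definition for a symplectic summand, and from \eqref{eqn: links} for an orthogonal one.

Add up these charges. A link between two such summands is counted twice, so the sum is the number of links involving $\pi_{\rm top}$. A symplectic segment has one such link if it lies in the gap, and two otherwise. As $g$ is odd, the gap contains an odd number of symplectic segments. So the sum is odd, contrary to admissibility.
\end{proof}

\begin{proposition}\label{prop: bound}
If $k<3(n+1)/4$, then $k\equiv1$ mod $4$ and $\pi_{\rm top}=\sigma(\frac{k+1}2)$.
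\end{proposition}

\begin{proof}
Since $N<2d$, we have $\dim\pi_{\rm top}\leq3$. By Lemma \ref{lem: gap}, $d$ is odd. So $\pi_{\rm top}=\sigma(c)$ with $c=\frac{k+1}2$. Its charge $1+c\,[d>d_0]$ can vanish only for odd $c$.
\end{proof}

\subsection{The exceptional pairs}

We derive a contradiction for each pair in Table \ref{table: exc}.

\smallskip
\emph{The pair $(25,13)$.} Proposition \ref{prop: bound} requires $\sigma(7)$, which does not exist.

\smallskip
\emph{The pairs with $d$ even and $R=1,2$.} Here $d\geq6$, so $N<5d/2$. By Lemma \ref{lem: gap} we have $\pi_{\rm top}=\omega(u,u')$, and $g=1$. Then (c) gives $d+1\in E$. This excludes $(25,20)$, $(33,26)$ and $(49,38)$. If $R=2$, the positions left over are $1$ and $d+2$. By Lemma \ref{lem: gap}, the position $1$ is not the base of $\one[2]$. As there is no $\sigma(1)$, the other summand is $\sigma(d+2,1)[1]$. By (b), $d=32$ or $d\geq36$. This excludes the last column of Table \ref{table: exc}.

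\smallskip
\emph{The pairs $(25,21)$, $(27,21)$, $(25,23)$.} Here $d=5,7,3$ respectively. All summands but the top one lie in $[1,10]$, so by (d) there is no orthogonal segment. The top summand has charge $0$, so $d>d_0$ and the labels of $\pi_{\rm top}$ have odd sum.

For $k=21$, (d) leaves only $\pi_{\rm top}=\sigma(11)$. The rest of $\psi$ fills $[1,8]$ or $[1,7]$ respectively, and can only use the labels $6$ and $8$. Then the position $3$ or $4$ respectively lies in no segment. It is not in the base either, since $d_0<d$.

For $k=23$, (d) leaves $\sigma(12,5)$ and $\sigma(12,7)$. Both occupy the position $6$. Since $d_0\leq2$, the position $2$ lies in a segment inside $[1,5]$, whose label is therefore $\leq3$. By (d), no representation with all labels $\leq10$ has such a label.

\smallskip
\emph{The pair $(25,24)$.} Here $d=2$, and $\pi_{\rm top}$ is $\omega(12,8,4,0)$, $\omega(12,9,5,2)$ or $\omega(12,10,7,1)$. The positions left over are
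\[
\{2,3,6,7,10,11\},\qquad\{1,4,7,8,11\},\qquad\{3,4,5,6,9\}
\]
respectively. By (d), no summand inside these sets covers the position $2$, $4$, $3$ respectively.

\smallskip
\emph{The pairs $(41,34)$ and $(43,36)$.} Here $d=8$ and $N=19+a$ with $a=2,3$. Lemma \ref{lem: gap} excludes $\dim\pi_{\rm top}=5$. If $\dim\pi_{\rm top}=3$, then $N=21$ by (c). By Lemma \ref{lem: gap} the other summand is then $\sigma(9)[9]$, which has charge $1$. So $\dim\pi_{\rm top}=4$. From $g\leq6$ and $g+8\in E$ we get $g=3$. The positions left over are
\[
[1,a]\cup[a+9,a+11].
\]

A further orthogonal summand, other than $\one[d_0]$, has segments of length $2$, at most one in each of these two intervals. By (c) and (d), it is $\omega(11,0)[2]$ with $a=2$, or $\omega(13,2)[2]$ with $a=3$. The first leaves $\{2,13\}$, which cannot be filled by (a) and (b). The second leaves $\{1,12\}$, and so has charge $13+2\equiv1$. Hence the remaining summands are symplectic or $\one[d_0]$.

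Suppose that there is a segment of length $3$. As $\sigma(2)$ and $\sigma(13,2)$ do not exist, its summand is $\sigma(a+10)[3]$. By (d), $[1,a]$ is then the base of $\one[2a]$, which contradicts Lemma \ref{lem: gap}. So all symplectic segments are points, and Lemma \ref{lem: gap} gives $d_0=0$. A point $x$ has charge $x$ if $x\leq a$, and $x+1$ otherwise. Thus the points of odd charge are $1,12$ for $a=2$, and $1,3,12,14$ for $a=3$.

Let $a=2$. The summand containing $1$ contains $12$. By (d) it also contains $13$, and then $2$. So its set of labels is
\begin{equation}\label{eqn: list1}
\{13,12,2,1\}\quad\text{or}\quad\{13,12,11,2,1\}.
\end{equation}

Let $a=3$. By (a), (b) and (d), the only summand of charge $0$ with at most two labels is $\sigma(13)[1]$. So the six points are divided as $6$, $5+1$ or $3+3$. In the last case, one summand has two labels $\leq3$, and by (d) its third label is $13$ or $14$. In view of the charges, one of the following sets of labels occurs:
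\begin{equation}\label{eqn: list2}
\{14,13,12,3,2,1\},\ \ \{14,12,3,2,1\},\ \ \{13,3,1\},\ \ \{14,2,1\},\ \ \{14,3,2\}.
\end{equation}

Proposition \ref{prop: explicit} excludes these seven sets. This finishes the proof of Theorem \ref{thm: main}. \qed

\subsection{A dimension formula}

Let $h(r)$ be the number of isometry classes of positive-definite even lattices of rank $r$ and determinant $2$. For $r=1,7,9,15,17,23,25$ it equals $1,1,1,2,4,32,121$. The case $k=(n+1)/2$ of the following formula is due to \cite[\S7.6]{HM} and \cite{Ma3}.

\begin{proposition}\label{prop: dim}
If $k\equiv1$ mod $4$ and $n/2<k<2(n+1)/3$, then
\[
h^{k,0}(\F_n)=h(2k-n)\cdot\dim S_{k+1}(\SL_2(\Z)).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop: bound}, an admissible parameter has the form $\sigma(\frac{k+1}2)[d]\oplus\psi'$, where $\psi'$ has dimension $m=2k-n-1<d$. For any such sum $d>d_0$, so the top charge is $0$. The top segment does not enter the other charges. Note that $m+1\equiv\pm1$ mod $8$.

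Let $\Lambda$ be a positive-definite even lattice of rank $m+1$ and determinant $2$. The character of the trivial representation of the compact group $\SO(m+1)$ is given by the formula of Lemma \ref{lem: AJ} with $t=0$. By the proof of Lemma \ref{lem: sign}, admissibility is therefore the condition in \cite[Theorem 4.0.1]{Ta2} for $\psi'$ to give a level one form of trivial weight on $\SO(\Lambda)$. The space of such forms has dimension $h(m+1)$, because the lattices in question form one genus and have odd rank. Now apply Proposition \ref{prop: count}.
\end{proof}

\appendix
\section{Nonexistence of some cusp forms}\label{sec: explicit}

We use the explicit formula, following Mestre \cite{Me}, Chenevier--Lannes \cite[\S9.3]{CL} and Chenevier--Ta\"ibi \cite{CT}.

\begin{proposition}\label{prop: explicit}
There is no representation $\sigma(C)$ with $C$ one of the sets in \eqref{eqn: list1} and \eqref{eqn: list2}.
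\end{proposition}

\begin{proof}
Let $F(x)=e^{-x^2/9}/\cosh(x/2)$. The function $F$ and the Fourier transform of $F(x)\cosh(x/2)$ are positive. Let $\Pi$ be an isobaric sum of $r$ distinct self-dual algebraic cuspidal representations of level one, with archimedean parameter $W$. In the explicit formula for $L(s,\Pi\times\Pi)$ we may then drop the primes and the noncentral zeros. This gives (\cite[\S9.3]{CL})
\begin{equation}\label{eqn: explicit}
J(W\otimes W)+\frac z2\int_\R F\ \leq\ r\int_\R F(x)\cosh(x/2)\,dx=3\sqrt\pi\,r<5.32\,r.
\end{equation}
Here $z$ is the order of vanishing at $s=1/2$. The function $J$ is additive, satisfies $J(\one)\geq J(\rho_0)/2$, and
\[
J(\rho_w)=\log2\pi+\int_0^\infty\Bigl(F(x)\frac{e^{-(w+1)x/2}}{1-e^{-x}}-\frac{e^{-x}}x\Bigr)dx.
\]
From $e^{-x^2/9}\geq1-x^2/9$ and Gauss's integral for $\Gamma'/\Gamma$, we obtain $J(\rho_w)\geq j(1+w/2)$, where
\[
j(b)=\log\pi-\frac{\Gamma'}{\Gamma}\Bigl(\frac b2\Bigr)-\frac49\sum_{m\geq0}\frac1{(b+2m)^3}.
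\]
Suppose that $\sigma(C)$ exists. Its parameter is $W_C=\bigoplus_{c\in C}\rho_{2c-1}$, so
\[
J(W_C\otimes W_C)\geq A:=\sum_{c,c'\in C}\bigl(j(c+c')+j(|c-c'|+1)\bigr),\qquad
J(W_C)\geq B:=\sum_{c\in C}j(c+\tfrac12).
\]
The values of these sums, rounded down, are as follows.
\[
\begin{array}{c|c||c|c|c}
C&A&C&A&B\\ \hline
\{13,3,1\}&6.57&\{14,12,3,2,1\}&9.44&\\
\{14,2,1\}&8.20&\{13,12,11,2,1\}&3.78&1.60\\
\{14,3,2\}&5.53&\{14,13,12,3,2,1\}&3.64&2.23\\
\{13,12,2,1\}&6.05&&&
\end{array}
\]
Five of the sets have $A>5.32$, which contradicts \eqref{eqn: explicit} for $\Pi=\sigma(C)$.

For the other two sets, $\sum_{c\in C}c$ is odd, so $\sigma(C)$ has root number $-1$. Take $\Pi=\sigma(C)\boxplus\one$, for which $z\geq2$. We have $J(\one)\geq j(1)/2>1.32$. Since $\cosh(x/2)\leq e^{x^2/8}$, we also have $\int_\R F\geq\sqrt{72\pi/17}>3.64$. So \eqref{eqn: explicit} gives $A+2B<5.68$. In both cases, however, $A+2B>6.9$.
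\end{proof}

\end{document}
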